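\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defprop}[theorem]{Definition-Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of discreteness and rationality of $F$-jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blickle, Schwede, Takagi and Zhang
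that the test ideals $\tau_b(X;\Delta,\fa^t)$ on a normal $F$-finite scheme,
with $K_X+\Delta$ being $\bQ$-Cartier of index prime to $p$, jump at a discrete
set of rational numbers. One elementary argument covers both of their cases,
schemes essentially of finite type over a field and locally principal ideals,
and it needs neither hypothesis. It uses no degree bounds, no stabilization
theorem for $p^{-e}$-linear maps and no reduction to principal ideals.
\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideals $\mathcal{J}(X,\fa^t)$ of an ideal on a normal
$\bQ$-Gorenstein complex variety can all be read off from one log resolution.
As a result, the values of $t$ at which they change have a common denominator,
see \cite{ELSV}. In characteristic $p>0$ their place is taken by the test
ideals of Hara--Yoshida \cite{HY} and Takagi \cite{Tak}. A number $t>0$ is an
\emph{$F$-jumping number} if the test ideal with exponent $t$ differs from the
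test ideal with exponent $s$ for every $s<t$. Test ideals involve all iterates
of the Frobenius, so their definition suggests no common denominator.

For regular rings, discreteness and rationality of $F$-jumping numbers were
proved in \cite{BMS08} for algebras essentially of finite type over an
$F$-finite field, and in \cite{BMS09,KLZ} for principal ideals. Blickle,
Schwede, Takagi and Zhang \cite[Theorems 4.1 and 5.6]{BSTZ} extended both
results to singular schemes, by two different arguments. In the finite type case
they pass to a polynomial ring by $F$-adjunction and bound the degrees of
generators of test ideals. Blickle \cite{Bli} later simplified this half, using
gauges in place of $F$-adjunction. In the principal case they use Gabber's
theorem \cite[Lemma 13.1]{Gab} that the iterated images of a $p^{-e}$-linear map
stabilize. This excludes rational accumulation points, and a further argument
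from \cite{KLZ} excludes irrational ones.

Schwede and Tucker \cite[Theorem B]{ST} then treated arbitrary ideals in the
$F$-finite setting, using the normalized blowup and Serre vanishing. Ajit and
Simper \cite{AS} gave a simplified proof through test modules of the extended
Rees algebra. Both proofs take the principal case as an input.

In this note we prove the following statement directly. It contains both cases
of the main theorem of \cite{BSTZ}, in their most general forms.

\begin{mainthm}
Let $X$ be a normal, integral, noetherian, $F$-finite scheme of characteristic
$p>0$. Let $\Delta$ be an effective $\bQ$-divisor such that $K_X+\Delta$ is
$\bQ$-Cartier of index prime to $p$, and let $\fa\subseteq\cO_X$ be a nonzero
ideal sheaf. Then there is an integer $N\geq1$ such that
$\tau_b(X;\Delta,\fa^t)$ depends only on $\lfloor Nt\rfloor$. In particular, the
$F$-jumping numbers lie in $\frac1N\bZ$, so they are discrete and rational.
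\end{mainthm}

The statement is known by \cite{ST}; our contribution is the proof. Write
$\tau_t$ for the test ideal on an affine chart $\Spec R$. We do not study
accumulation points one at a time. Instead we measure the failure of $N$ to be a
common denominator by a single ideal,
\[
  C_N=\bigcap_{t\geq0}\bigl(\tau_t:\tau_{\lfloor Nt\rfloor/N}\bigr),
\]
and choose $N$ so that $C_N$ is maximal among these ideals. Suppose that $C_N$
has a minimal prime $P$. A length argument shows that the theorem holds at $P$.
This yields an element $x\notin P$ satisfying finitely many of the inclusions
that define $C_N$, and the Frobenius forces $x^2$ to satisfy all of them. As
$C_N\subseteq P$, this is a contradiction, so $C_N=R$.

Three ingredients of this argument are borrowed. The passage from $x$ to $x^2$
is adapted from Gabber's proof of his stabilization theorem (see also
\cite[Theorem 5.1]{BSTZ}), which likewise works at a minimal prime. Ascending
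colon ideals of test ideals are combined with a length argument, at one fixed
exponent, in \cite[Lemma 2.13]{BMS09}. The deduction of rationality from
discreteness, which we use at $P$, is from \cite[Theorem 3.1]{BMS08}. What
appears to be new is the use of the ideals $C_N$, together with the observation
that Gabber's device can be run on all intervals $[\frac{a-1}{N},\frac aN)$
simultaneously. This removes the need for a generator of $\fa$, and it makes the
case distinctions above unnecessary.

Section~\ref{SecPrelim} recalls the definition of the test ideal, which is all
that we take from the literature. Section~\ref{SecProperties} derives from it
the three standard properties that we need. The Main Theorem is proved in
Section~\ref{SecMain}, and Section~\ref{SecRemarks} comments on the scope of the
method.

\section{Notation and preliminaries on test ideals}
\label{SecPrelim}

All rings are noetherian of characteristic $p>0$, and $q=p^e$ with $e\geq1$.
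An additive map $\phi\colon R\to R$ is \emph{$q^{-1}$-linear} if
$\phi(x^qy)=x\phi(y)$ for all $x,y\in R$. Its iterates $\phi^n$ take ideals to
ideals, and for ideals $\fb$ and $J$ we have
\begin{equation}\label{EqLinear}
  \fb\,\phi^n(J)=\phi^n\bigl(\fb^{[q^n]}J\bigr).
\end{equation}
Here $\fb^{[q^n]}$ is generated by the $q^n$-th powers of the elements of $\fb$.

Let $(X,\Delta,\fa)$ be as in the Main Theorem. As in \cite{BSTZ},
$\tau_b(X;\Delta,\fa^t)$ denotes the big test ideal. It is an ideal sheaf whose
formation commutes with restriction to open sets. Fix $e$ such that
$(q-1)(K_X+\Delta)$ is Cartier. By duality for the Frobenius,
$\mathcal{H}om_{\cO_X}(F^e_*\cO_X((q-1)\Delta),\cO_X)$ is an invertible
$F^e_*\cO_X$-module \cite[Lemma 3.1]{Sch}. So $X$ is covered by finitely many
affine open sets $\Spec R$ on which this module is free. We call these
\emph{charts}. On a chart, a generator restricts to a nonzero $q^{-1}$-linear
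map $\phi\colon R\to R$. The following description of the test ideal, due to
Schwede, will serve as its definition.

\begin{defprop}[{\cite[Proposition 4.8]{Sch}}]\label{DefTau}
Let $\Spec R$ be a chart and let $t\geq0$ be real. Then
$\tau_t:=\tau_b(R;\Delta,\fa^t)$ is the smallest nonzero ideal $J\subseteq R$
satisfying
\begin{equation}\label{EqCompatible}
  \phi^n\bigl(\fa^{\lceil t(q^n-1)\rceil}J\bigr)\subseteq J
  \qquad\text{for all } n\geq0.
\end{equation}
In particular, $\tau_0=\tau_b(R;\Delta)$ is the smallest nonzero ideal $J$ with
$\phi(J)\subseteq J$.
\end{defprop}

\section{Three properties of generalized test ideals}
\label{SecProperties}

Let $r\geq1$ be an integer. We consider the following conditions on a family of
ideals $(I_t)$ indexed by the real numbers $t\geq0$.
\begin{enumerate}
\item[(A)] $I_t\subseteq I_s$ whenever $s\leq t$, and for each $t$ there is an
  $\epsilon>0$ with $I_{t+\epsilon}=I_t$.
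\item[(B)] $\phi(I_{qt})=I_t$ for all $t\geq0$.
\item[(C)] $I_{t+1}=\fa I_t$ for all $t\geq r$.
\end{enumerate}
For test ideals these conditions are well known, as is the formula
\eqref{EqUnion} below; see \cite{HT}, \cite{BMS08} and \cite[Section 3]{BSTZ}.
Condition (C) is Skoda's theorem. We include a complete proof.

\begin{proposition}\label{PropThree}
On a chart where $\fa$ has $r$ generators, the family $(\tau_t)$ satisfies
\textup{(A)}, \textup{(B)} and \textup{(C)}.
\end{proposition}

\begin{proof}
The ideal $\phi(\tau_0)\subseteq\tau_0$ is stable under $\phi$. It is nonzero,
since it contains $\phi(c^qR)=c\,\phi(R)$ for every $c\in\tau_0$. Hence
$\phi(\tau_0)=\tau_0$. By \eqref{EqLinear} and the inequality
$q\lceil tq^n\rceil\geq\lceil tq^{n+1}\rceil$, every ideal $J$ satisfies
\begin{equation}\label{EqShift}
  \phi^n\bigl(\fa^{\lceil tq^n\rceil}\phi(J)\bigr)\subseteq
  \phi^{n+1}\bigl(\fa^{\lceil tq^{n+1}\rceil}J\bigr).
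\end{equation}
Taking $J=\tau_0$, we see that the union
\begin{equation}\label{EqUnion}
  I_t:=\bigcup_{n\geq0}\phi^n\bigl(\fa^{\lceil tq^n\rceil}\tau_0\bigr)
\end{equation}
is increasing. The ideals $I_t$ are nonzero and decrease with $t$, and shifting
the index $n$ gives (B). Next,
$\fa^{[q^n]}\fa^{\lceil tq^n\rceil}\subseteq\fa^{\lceil(t+1)q^n\rceil}$. This is
an equality when $t\geq r$, because a monomial of degree at least $rq^n$ in $r$
generators is divisible by the $q^n$-th power of one of them. So
\eqref{EqLinear} gives $\fa I_t\subseteq I_{t+1}$ for all $t$, and it gives (C).
It remains to find, for each $t$, an $\epsilon>0$ such that
\[
  \tau_t\subseteq I_{t+\epsilon}\subseteq I_t\subseteq\tau_t .
\]

For the first inclusion, consider the nonzero ideal $\bigcup_{s>t}I_s$. As $R$
is noetherian, it equals $I_{t+\epsilon}$ for some $\epsilon>0$. If $s>t$ and
$m=\lceil t(q^n-1)\rceil$, then
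\[
  \phi^n(\fa^mI_s)\subseteq\phi^n(I_{s+m})=I_{(s+m)/q^n}
  \qquad\text{and}\qquad (s+m)/q^n>t.
\]
Thus this ideal satisfies \eqref{EqCompatible}, and so it contains $\tau_t$.

For the last inclusion, let $J$ be the ideal of all $c\in R$ such that
$\phi^n(c\,\fa^{\lceil tq^n\rceil})\subseteq\tau_t$ for every $n\geq0$. It
contains $\tau_t$ by \eqref{EqCompatible}, so it is nonzero, and
$\phi(J)\subseteq J$ by \eqref{EqShift}. Hence $\tau_0\subseteq J$, which says
that $I_t\subseteq\tau_t$.
\end{proof}

\section{Discreteness and rationality for arbitrary ideals}
\label{SecMain}

We now show that the three conditions alone force a common denominator.

\begin{theorem}\label{ThmFamily}
Let $R$ be a noetherian ring with a $q^{-1}$-linear map $\phi\colon R\to R$ and
an ideal $\fa$. Let $(I_t)_{t\geq0}$ be a family of ideals satisfying
\textup{(A)}, \textup{(B)} and \textup{(C)} for some integer $r\geq1$. Then
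there is an integer $N\geq1$ such that $I_t=I_{\lfloor Nt\rfloor/N}$ for all
$t\geq0$.
\end{theorem}

For each integer $N\geq1$ define the ideal
\[
  C_N=\{x\in R \mid xI_{\lfloor Nt\rfloor/N}\subseteq I_t
        \text{ for all } t\geq0\}.
\]
We have to show that $C_N=R$ for some $N$. The map $\phi$ enters only through
the following consequence of (B):
\begin{equation}\label{EqRoot}
  x^2I_{qs}\subseteq I_{qt}\quad\Longrightarrow\quad xI_s\subseteq I_t .
\end{equation}
Indeed, $q\geq2$, so $xI_s=\phi(x^qI_{qs})\subseteq\phi(I_{qt})=I_t$.

The proof uses two lemmas, both under the hypotheses of the theorem. The first
is the rationality argument of \cite{BMS08}, carried out at a prime.

\begin{lemma}\label{LemLocal}
Let $P$ be a prime such that $I_tR_P$ takes only finitely many values for
$t\in[0,r+1]$. Then there is an integer $M\geq1$ such that $I_tR_P$ depends only
on $\lfloor Mt\rfloor$, for all $t\geq0$.
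\end{lemma}

\begin{proof}
Put $L_t=I_tR_P$ and $S=\{t\geq0\mid L_s\neq L_t\text{ for all }0\leq s<t\}$.
By hypothesis, $S\cap[0,r+1]$ is finite. Let $t\in S$.

If $t>r+1$, then $t-1\in S$. Otherwise $L_s=L_{t-1}$ for some $s\in[r,t-1)$, and
(C) gives $L_{s+1}=L_t$, contrary to $t\in S$.

Also $qt\in S$. Otherwise $L_{qs}=L_{qt}$ for some $s<t$, so
$xI_{qs}\subseteq I_{qt}$ for some $x\notin P$. Then \eqref{EqRoot} gives
$L_s=L_t$, again contrary to $t\in S$.

The image of $S$ in $\bR/\bZ$ is therefore finite and stable under
multiplication by $q$. So each of its elements is killed by $q^i-q^j$ for some
$i>j$, and $S\subseteq\frac1M\bZ$ for some $M$. Finally, given any $t\geq0$, let
$u=\inf\{s\mid L_s=L_t\}$. By (A) we have $L_u=L_t$, so $u\in S$. Hence
$u\leq\lfloor Mt\rfloor/M\leq t$, and $L_{\lfloor Mt\rfloor/M}=L_t$.
\end{proof}

The second lemma is the key step. It reduces membership in $C_N$ to finitely
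many conditions, at the cost of a square.

\begin{lemma}\label{LemSquare}
Let $N\geq1$, and suppose that $x\in R$ satisfies
\begin{equation}\label{EqFirstStep}
  xI_{(a-1)/N}\subseteq I_{(a-q^{-1})/N}
\end{equation}
for $a=1,\dots,(r+1)N$. Then $x^2\in C_N$.
\end{lemma}

\begin{proof}
If $a>(r+1)N$, then by (C) the inclusion \eqref{EqFirstStep} for $a$ is obtained
by multiplying the one for $a-N$ by $\fa$. So \eqref{EqFirstStep} holds for all
integers $a\geq1$. We show by induction on $n\geq0$ that
\begin{equation}\label{EqAllSteps}
  x^2I_{(a-1)/N}\subseteq I_{(a-q^{-n})/N}
  \qquad\text{for all integers } a\geq1.
\end{equation}
The case $n=0$ is trivial. The case $n$, with $qa$ in place of $a$, reads
$x^2I_{(qa-1)/N}\subseteq I_{(qa-q^{-n})/N}$. Applying \eqref{EqRoot} to it
gives the second inclusion in
\[
  x^2I_{(a-1)/N}\subseteq xI_{(a-q^{-1})/N}\subseteq I_{(a-q^{-n-1})/N},
\]
and the first follows from \eqref{EqFirstStep}. This proves \eqref{EqAllSteps}.

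Given $t\geq0$, put $a=\lfloor Nt\rfloor+1$. Then $t\leq(a-q^{-n})/N$ for large
$n$, so \eqref{EqAllSteps} gives $x^2I_{\lfloor Nt\rfloor/N}\subseteq I_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFamily}]
Since $R$ is noetherian, we can choose $N$ such that $C:=C_N$ is maximal among
the ideals $C_1,C_2,\dots$. For every $M\geq1$ we have
$\lfloor Nt\rfloor/N\leq\lfloor MNt\rfloor/(MN)$, hence $C_N\subseteq C_{MN}$.
So $C$ does not change when $N$ is replaced by a multiple.

Suppose that $C\neq R$, and let $P$ be a prime minimal over $C$. For an integer
$a\geq0$ and $t\in[\frac aN,\frac{a+1}N)$ we have
\[
  CI_{a/N}\subseteq I_t\subseteq I_{a/N}.
\]
The module $(I_{a/N}/CI_{a/N})_P$ has finite length, because $R_P/CR_P$ is
artinian. So the decreasing family $I_tR_P$ takes finitely many values on each
such interval, and Lemma~\ref{LemLocal} applies. Replacing $N$ by $MN$, we may
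assume that $I_tR_P$ depends only on $\lfloor Nt\rfloor$.

The finitely generated modules $I_{(a-1)/N}/I_{(a-q^{-1})/N}$, for
$a=1,\dots,(r+1)N$, now vanish at $P$. Hence a single $x\notin P$ kills all of
them. By Lemma~\ref{LemSquare} we get $x^2\in C_N=C\subseteq P$, a
contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Cover $X$ by finitely many charts. On each of them,
Proposition~\ref{PropThree} and Theorem~\ref{ThmFamily} provide a suitable
integer. Take $N$ to be the product of these integers.
\end{proof}

\section{Further remarks}
\label{SecRemarks}

\begin{remark}
Section~\ref{SecMain} does not use that $R$ is $F$-finite, normal or reduced.
Nor does it use that the $I_t$ are ideals. The same proof applies to a family of
submodules of a finitely generated module with a $q^{-1}$-linear endomorphism,
provided that (A), (B) and (C) hold.
\end{remark}

\begin{remark}
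The restriction on the index, which is part of the theorem of \cite{BSTZ}, can
be lifted by the reduction used in \cite{STZ,ST}. Suppose that the index of
$K_X+\Delta$ is $p^dm$ with $p\nmid m$. Work locally, choose $K_X$ effective, and
put $\Delta'=p^d\Delta+(p^d-1)K_X$. Then $K_X+\Delta'=p^d(K_X+\Delta)$ has index
prime to $p$. The transformation rule for finite maps
\cite[Lemmas 4.2 and 4.4]{ST}, applied to $F^d$, gives
\[
  \tau_b(X;\Delta,\fa^t)=
  \Tr^d\Bigl(F^d_*\,\tau_b\bigl(X;\Delta',(\fa^{[p^d]})^t\bigr)\Bigr),
\]
where $\Tr^d\colon F^d_*\cO_X(K_X)\to\cO_X(K_X)$ is the trace map. The Main
Theorem applies to the test ideals on the right, so its conclusion also holds
for those on the left.
\end{remark}

\begin{remark}
The integer $N$ comes from the ascending chain condition, and our proof gives no
bound for it. For algebras of finite type, the methods of \cite{BMS08,BSTZ,Bli}
bound the degrees of generators of test ideals, which ours does not. The
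hypothesis that $K_X+\Delta$ is $\bQ$-Cartier enters only by providing the single
map $\phi$. Some such hypothesis is needed: see the recent preprint \cite{Aji}
for examples of irrational $F$-jumping numbers.
\end{remark}

\end{document}
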